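# One-Pass Submodular Matching Below Factor Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass, polynomial-time semi-streaming algorithm for submodular matching in simple graphs. Its approximation ratio is 3.978 for monotone objectives and 5.99 for non-monotone objectives. The best previous ratios were 4.525 and 7.464. With unrestricted post-processing time, the ratio is 3.907 in both cases. We also prove that no one-pass semi-streaming algorithm achieves ratio 3.53.

## 1. Results

The edges of a simple graph $(V,E)$ on $n$ vertices arrive once, in an order fixed in advance. The objective $f:2^E\to\mathbb R_{\ge0}$ is submodular, and the algorithm may query it on sets of edges held in memory. The output $M$ must always be a matching of edges that arrived. The algorithm has ratio $\rho$ if $\mathbb E f(M)\ge \mathrm{OPT}/\rho$. Let $\nu\ge1$ be the maximum size of a matching. A word holds a vertex name or a number.

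**Previous algorithms.** Levin and Wajc [LW] obtained ratio $3+2\sqrt2\approx5.828$ for monotone $f$ and $4+2\sqrt3\approx7.464$ for general $f$. Hajiaghayi, Monemizadeh and Yang [HMY] improved the monotone ratio to $4.525$ on simple graphs, with a randomized polynomial-time algorithm using $O(\nu\log^2n)$ words. To my knowledge the non-monotone ratio has not been improved.

**Previous lower bounds.** Ratios below $3$ are impossible. This follows for multigraphs from [FNSZ22, AJX] and was proved for simple graphs in [HMY]. Hajiaghayi, Mittal and Monemizadeh [HMM] proved a lower bound of $3.139$ for partition matroids. No lower bound for monotone objectives over a single matroid can exceed $3.147$ [FLNSZ].

**Theorem 1.** There are randomized one-pass algorithms using $O(\nu\log^2 n)$ words with the following ratios:

- (a) $3.978$ for monotone $f$, in polynomial time;
- (b) $5.99$ for general $f$, in polynomial time;
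- (c) $3.907$ for general $f$, with polynomial time per edge and exponential post-processing time.

**Theorem 2.** No randomized one-pass algorithm with $n\operatorname{polylog}n$ bits of memory has ratio $3.53$. This holds with unlimited computation, on simple bipartite graphs, for a weighted coverage function that is defined on all vertex pairs and known in advance.

The optimal ratio therefore lies between $3.53$ and $3.907$, with or without monotonicity. Its exact value remains open.

**Ideas and credit.** From [HMY] we take the overall plan: measure marginals against a sparse sample of the stored edges, then combine an integral matching with a fractional one rounded by a monomer–dimer distribution. Lemma 3 is theirs in the monotone case. Our algorithm has two new ingredients.

1. A *capped price rule* splits each edge into pieces and pays only for the cheap ones. The splitting is the graph unfolding of [KLST, BDL]. Exponential prices on weight levels are familiar from online allocation [DHKMY].
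2. A *randomized reservation* of vertex capacity makes room for the integral matching, at a cost that matches the vertex potentials. A rounding theorem (Lemma 5) respects these reservations with negligible loss, even for non-monotone $f$.

The local search is that of [LSV, FNSW]. Small coordinates were used to handle non-monotonicity in [AEFNS]. Credits for Theorem 2 are in Section 7.

## 2. Preliminaries

Write $f(e\mid A)=f(A+e)-f(A)$, $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. The sets $A_{<e}$ and $A_{>e}$ consist of the edges of $A$ arriving before and after $e$. The random set $A(q)$ keeps each element of $A$ independently with probability $q$. The random set $R(x)$ contains each edge $e$ independently with probability $x_e$. Put $x(v)=\sum_{e\ni v}x_e$.

Nonnegative submodular functions are subadditive. We use two further standard facts about a submodular function $g$.

- **(F1)** [FMV] $\mathbb E g(A(q))\ge(1-q)g(\emptyset)+q\,g(A)$.
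- **(F2)** [BFNS] If $g\ge0$ and a random set $X$ contains each element with probability at most $q$, then $\mathbb E g(X)\ge(1-q)g(\emptyset)$.

**Lemma 1.** Let $x\ge0$ satisfy $x(v)\le1$ for all $v$, and put $b_e=\mathbb E[f(e\mid R(x)_{>e})^+]$. Then $\sum_e x_eb_e\le8\,\mathrm{OPT}$ and $\mathbb E f(R(x))\le9\,\mathrm{OPT}$.

*Proof.* Mark each edge of $R(x)$ with probability $1/4$. Keep a marked edge $e$ if no earlier adjacent edge is marked and $f(e\mid R(x)_{>e})>0$. The kept edges form a matching, whose value is at least the sum of these marginals. With probability at least $1/2$ no earlier adjacent edge is marked, independently of $e$ and of later edges. Hence $\mathrm{OPT}\ge\sum x_eb_e/8$. Telescoping gives $\mathbb E f(R(x))\le f(\emptyset)+\sum x_eb_e$. ∎

**Constants.** For $\alpha>0$ define
$$B=\frac{1+\alpha}{e^\alpha-1},\qquad h(y)=\frac B\alpha(e^{\alpha y}-1),\qquad H=h(1)=1+\frac1\alpha,$$
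$$\rho=1+\alpha+2B,\qquad D=\frac2\rho\int_0^1h(y)\,dy=\frac{2(H-B)}{\alpha\rho}.$$
Note that $h'=\alpha h+B$ and $h'(1)\le\rho$. We use two values of $\alpha$.

- For parts (a) and (b), $\alpha=\ln4$. Then $\rho=3.97715\ldots$, $D=0.33587\ldots$ and $1+1/D=3.97732\ldots$
- For part (c), $\alpha=1.73$. Then $\rho=3.9065\ldots$ and $\rho D=1.144\ldots>1$.

Fix a small constant $\varepsilon$ with $1/\varepsilon$ an integer. Let $p=c_\varepsilon/\ln n$, where $c_\varepsilon>0$ is small enough for Lemma 5 and for $p\le\varepsilon$. We write $a\lesssim b$ for $a\le b+O(\varepsilon)\mathrm{OPT}$, with an absolute implied constant.

Let $m=\max(f(\emptyset),\max_e f(\{e\}))$, and assume $m>0$. Then $m\le\mathrm{OPT}$, and all values of $f$ are at most $n^2m$. Assume for now that we know a number $\zeta\in[\varepsilon m/n^3,\varepsilon m/n^2]$. Errors of total size $O(n^2\zeta)$ are absorbed by $\lesssim$.

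## 3. The pass

Cut $(0,\infty)$ into *cells* $[(1+\varepsilon)^j,(1+\varepsilon)^{j+1})$, $j\in\mathbb Z$. Each vertex $v$ has a function $y_v$ on $(0,\infty)$ that is constant on each cell and initially zero. To *load* a set $C$ at $v$ means to raise $y_v$ on each cell $c$ by $p|C\cap c|/|c|$, where $|\cdot|$ is length. The potential of $v$ is
$$\phi_v=\int_0^\infty h(y_v(\theta))\,d\theta .$$

Start with $S=\emptyset$. When $e=uv$ arrives, do the following.

1. Let $w^*_e=\mathbb E f(e\mid S(p))$. Compute a sample average $w_e$ with $|w_e-w_e^*|\le\zeta$. If $w_e<\zeta$, discard $e$.
2. Otherwise let $I_e=[\varepsilon w_e,(1-\varepsilon)w_e]$. For $\theta\in I_e$ define the price
$$q(\theta)=h(y_u(\theta))+h(y_v(w_e-\theta)),$$
and let $C_e=\{\theta\in I_e:q(\theta)<H\}$.
3. If $\int_{I_e}\min(H,q)<|I_e|$, add $e$ to $S$, load $C_e$ at $u$, and load $w_e-C_e$ at $v$. Otherwise discard $e$.

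By Hoeffding's inequality, polynomially many samples make all estimates accurate with probability $1-\varepsilon$. We fix an outcome of the pass in which they are. In particular, $w^*_e\ge0$ for $e\in S$.

From now on $S$, $y_v$ and $\phi_v$ denote final values. Put
$$\Phi=\sum_v\phi_v,\qquad L=p\sum_{e\in S}|C_e|.$$

**Lemma 2.**

1. $y_v\le1+p$ everywhere.
2. Every discarded edge $uv$ has $w_{uv}\le\zeta+(\phi_u+\phi_v)/(1-2\varepsilon)$.
3. $(1-2\varepsilon)\big(\Phi+p\sum_{e\in S}w_e\big)\le\rho L$.
4. The pass uses $O_\varepsilon(\nu\log^2n)$ words.

*Proof.* (1) A cell is raised only when $h(y)<H$, that is, when $y<1$. It is raised by at most $p$.

(2) If $e$ is discarded in step 3, then $(1-2\varepsilon)w_e\le\int_{I_e}q\le\phi_u+\phi_v$, since potentials never decrease.

(3) Suppose $e$ is stored. Since $h'(y+p)=e^{\alpha p}(\alpha h(y)+B)$, the resulting increase $\Delta\Phi$ satisfies
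$$e^{-\alpha p}\Delta\Phi\le p\int_{C_e}(\alpha q+2B).$$
The test in step 3 gives $\int_{C_e}q\le|I_e|-H(|I_e|-|C_e|)$. As $\alpha H=1+\alpha$, we get
$$e^{-\alpha p}\Delta\Phi\le p\,(\rho|C_e|-|I_e|).\tag{1}$$
Sum over $S$, using $e^{-\alpha p}\ge1-2\varepsilon$.

(4) By (1), $|C_e|\ge|I_e|/\rho$. So a stored edge at $v$ with weight in $[t,2t)$ adds $\Omega(pt)$ to $\int_0^{4t}y_v$. This integral never exceeds $8t$, so there are $O(1/p)$ such edges. Stored weights lie in $[\zeta,n^3\zeta/\varepsilon]$, so $S$ has maximum degree $O_\varepsilon(\log^2n)$. The graph has a vertex cover of size $2\nu$, and each stored edge changes $O_\varepsilon(1)$ cells. Only nonzero cells are recorded. ∎

**Finding $\zeta$.** Let $m'$ be the value of $m$ for the edges seen so far, including the current one. Run one copy of the algorithm for each integer power $\zeta$ of $n$ in $[\varepsilon m'/n^3,m']$. There are $O_\varepsilon(1)$ copies, each obeying the time and space bounds above. A copy with $\zeta>m'$ would have discarded every edge so far, so it can start empty when it enters the range. A suitable copy is alive at the end.

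## 4. Extracting a fractional matching

Let $R=S(p)$, and define
$$F=\mathbb E f(R)=f(\emptyset)+p\sum_{e\in S}w_e^*,\qquad g(A)=\mathbb E f(R\cup A)-F.$$
The function $g$ is submodular and $g(\emptyset)=0$.

**Lemma 3.** For $x\in[0,p]^S$ and $A\subseteq S$,
$$\mathbb E f(R(x)\cup A)\ge f(\emptyset)+w^*\!\cdot x+g(A).$$

*Proof.* Let $w_e^A=\mathbb E f(e\mid A\cup R_{<e})$. Then $w_e^A\le w_e^*$. For $e\notin A$ this is submodularity, and for $e\in A$ it says $0\le w_e^*$. Couple $R(x)\subseteq R$ and telescope:
$$\mathbb E f(R(x)\cup A)\ge f(A)+\sum_e x_ew^A_e\ge f(A)+w^*\!\cdot x-p\sum_e(w^*_e-w^A_e).$$
Finally, $p\sum w_e^*=F-f(\emptyset)$ and $p\sum w_e^A=\mathbb E f(R\cup A)-f(A)$. ∎

For $z\in[0,1]^V$, let
$$\mathrm{LP}(z)=\max\{w\cdot x:\ x\in[0,p]^S,\ x(v)\le1-z_v\text{ for all }v\}.$$
Here $z_v$ is the capacity reserved at $v$. Put $\bar y_v=y_v/(1+p)\le1$.

**Lemma 4.**
$$(1+\varepsilon)\,\mathrm{LP}(z)\ge\frac L{1+p}-\sum_v\int_0^\infty(\bar y_v(\theta)-1+z_v)^+\,d\theta .$$

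*Proof.* By LP duality there is $\pi\ge0$ with
$$\mathrm{LP}(z)=\sum_v(1-z_v)\pi_v+p\sum_{uv\in S}(w_{uv}-\pi_u-\pi_v)^+.$$
Let $U_v$ be the union of the cells that meet $(0,\pi_v]$. Then $|U_v|\le(1+\varepsilon)\pi_v$.

For $e=uv\in S$, every $\theta\in C_e$ satisfies $\theta\in U_u$, or $w_e-\theta\in U_v$, or $\pi_u<\theta<w_e-\pi_v$. Loading $C$ at $v$ adds exactly $p|C\cap U_v|$ to $\int_{U_v}y_v$. Therefore
$$L\le\sum_v\int_{U_v}y_v+p\sum_{uv\in S}(w_{uv}-\pi_u-\pi_v)^+.$$
Divide by $1+p$ and use $\bar y_v\le(1-z_v)+(\bar y_v-1+z_v)^+$. ∎

Lemmas 1 and 3 give $\mathrm{LP}(z)\le10\,\mathrm{OPT}$. By Lemma 4 with $z=0$ and by Lemma 2, the quantities $L$, $\Phi$ and $p\sum_S w_e$ are all $O(\mathrm{OPT})$. Factors $1+O(\varepsilon)$ on any of them are thus absorbed by $\lesssim$.

## 5. Rounding with reserved vertices

**Lemma 5.** Let $T\subseteq S$ be a matching. Let $x\in[0,p]^S$ and $z\in[0,1]^V$ satisfy $x(v)+z_v\le1$ for all $v$. Let $Z$ contain each vertex $v$ independently with probability $z_v$, and let $T[Z]$ be the set of edges of $T$ with both ends in $Z$. If $c_\varepsilon$ is small enough, we can sample, in polynomial time and $O(|S|)$ words, a matching $M^*\subseteq S$ with
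$$\mathbb E f(M^*)\gtrsim\mathbb E f(R(x)\cup T[Z]),$$
where $R(x)$ is independent of $Z$.

*Proof.* First multiply $x$ and $z$ by $1-\varepsilon$. Under the natural coupling this deletes each edge of $R(x)\cup T[Z]$ with probability at most $2\varepsilon$. Apply (F2) to the value as a function of the deleted set. By Lemma 1 the loss is $O(\varepsilon)\mathrm{OPT}$.

With the scaled vectors, define
$$r_v=1-z_v-x(v)\ge\varepsilon,\qquad s_v=\frac{r_v}{1-z_v}\in[\varepsilon,1],\qquad\lambda_{uv}=\frac{x_{uv}}{r_ur_v},$$
with $\lambda=0$ outside $S$. Then $\lambda_{uv}\le p/\varepsilon^2$ and $\sum_u\lambda_{uv}\le\varepsilon^{-2}$. The first bound is where we need the graph to be simple.

For $Y\subseteq V$, let $\mu_Y$ be the distribution on matchings $M$ avoiding $Y$ with probabilities proportional to $\prod_{e\in M}\lambda_e$. The algorithm draws $Z$, then draws $M\sim\mu_Z$, and returns $M^*=M\cup T[Z]$.

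For activities $\lambda_e\le1$, the Jerrum–Sinclair Markov chain on matchings samples $\mu_Z$ within total variation $\varepsilon$ in polynomial time [JS]. This error costs at most $\varepsilon\,\mathrm{OPT}$, so we analyze exact sampling.

Take $p\le\eta^3/\ln n$. In this proof, $o(1)$ denotes a quantity that tends to $0$ as $\eta\to0$ with $\varepsilon$ fixed, uniformly over all instances.

**Step 1: the probability of being unmatched.** For $v\notin Y$, let $P_Y(v)$ be the probability under $\mu_Y$ that $v$ is unmatched. Conditioning on this event turns $\mu_Y$ into $\mu_{Y+v}$. Splitting on the partner of $v$ gives
$$1/P_Y(v)=1+\sum_{u\notin Y+v}\lambda_{uv}P_{Y+v}(u).\tag2$$

Let $\sigma_v(Y)=\sum_{u\notin Y}\lambda_{uv}s_u$. Then $\mathbb E\sigma_v(Z)=x(v)/r_v=1/s_v-1$. Call $Y$ *balanced* if $|\sigma_v(Y)-(1/s_v-1)|\le\eta$ for all $v$. By Hoeffding's inequality, $Z$ is unbalanced with probability at most $2n\exp(-2\eta^2\varepsilon^4/p)=o(1)$.

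Call $Y$ *$j$-close* if it differs from some balanced set in at most $j$ vertices. Let $1+d_j$ be the largest value of $P_Y(v)/s_v$ or its reciprocal, over $j$-close $Y$ and $v\notin Y$. By (2), $d_j\le\varepsilon^{-2}$.

Put $k=\lfloor\eta\varepsilon^2/p\rfloor$. If $Y$ is $j$-close and $j\le k$, then $|s_v\sigma_v(Y)-(1-s_v)|\le2\eta$. With $d=d_{j+1}$, equation (2) gives
$$\frac{1+\varepsilon d-2\eta}{1+d}\le\frac{s_v}{P_Y(v)}\le1+(1-\varepsilon)d+2\eta(1+d).$$
Since $(1+d)/(1+\varepsilon d)\le1+(1-\varepsilon)d$, it follows that $d_j\le(1-\varepsilon)d_{j+1}+o(1)$. As $k\to\infty$, iteration yields
$$P_Y(v)=(1+o(1))\,s_v\qquad\text{for all 6-close }Y\text{ and }v\notin Y.\tag3$$

**Step 2: forgetting one vertex.** Let $Y$ be 4-close and $v\notin Y$. Sample from $\mu_Y$ and delete the edge at $v$, if there is one. The resulting law has density $(1+X)/(1+\mathbb EX)$ with respect to $\mu_{Y+v}$, where
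$$X=\sum_{u\notin Y+v}\lambda_{uv}\mathbf 1[u\text{ is unmatched}].$$
Under $\mu_{Y+v}$, the indicators of distinct $u,u'$ have covariance
$$P_{Y+v}(u)\big(P_{Y+v+u}(u')-P_{Y+v}(u')\big),$$
which is $o(1)$ by (3). Hence $\operatorname{Var}X\le(p+o(1))\varepsilon^{-4}=o(1)$. The resulting law is therefore within total variation $o(1)$ of $\mu_{Y+v}$.

**Step 3: near independence.** For $e=uv\in S$, let $N_e$ consist of $Z'=Z\setminus\{u,v\}$ and the edges of $M$ that avoid $u$ and $v$. We claim that every function $\Gamma$ with values in $[0,1]$ satisfies
$$\mathbb E[\mathbf 1_{e\in M}\Gamma(N_e)]\ge x_e\big(\mathbb E\Gamma(N_e)-o(1)\big).\tag4$$

With probability $1-o(1)$ the set $Z'$ is 2-close. Fix such a $Z'$, and let $\gamma$ be the mean of $\Gamma(Z',\cdot)$ under $\mu_{Z'+u+v}$. For each value of $Z\cap\{u,v\}$, apply Step 2 at most twice. This gives $\mathbb E[\Gamma\mid Z']=\gamma+o(1)$.

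Given $Z'$ and $e\in M$, the matching $M-e$ has law exactly $\mu_{Z'+u+v}$. By (3),
$$\Pr[e\in M\mid Z']=(1-z_u)(1-z_v)\lambda_eP_{Z'}(u)P_{Z'+u}(v)=(1+o(1))\,x_e.$$
This proves (4).

**Step 4: replacing one edge at a time.** Let $U=T[Z]$, let $R'=R(x)$ be independent of $(Z,M)$, and put $X_e=U\cup M_{<e}\cup R'_{>e}$. Telescoping gives
$$\mathbb E f(U\cup M)-\mathbb E f(U\cup R')=\sum_{e\in S}\Big(\mathbb E[\mathbf 1_{e\in M}f(e\mid X_e)]-x_e\,\mathbb E f(e\mid X_e)\Big).\tag5$$

We first treat the positive parts of the marginals. Let $X'_e$ consist of $R'_{>e}$ and the edges of $U\cup M_{<e}$ that avoid both ends of $e$. Then $X_e'\subseteq X_e$, with equality when $e\in M$. The quantity
$$\Gamma_e(N_e)=\mathbb E_{R'}[f(e\mid X_e')^+]$$
lies in $[0,b_e]$, with $b_e$ as in Lemma 1. Also $\mathbb E f(e\mid X_e)\le\mathbb E\Gamma_e(N_e)$. So (4) gives
$$\mathbb E[\mathbf 1_{e\in M}f(e\mid X_e)^+]-x_e\,\mathbb E f(e\mid X_e)\ge-o(1)\,x_eb_e.$$
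By Lemma 1 these errors sum to $o(1)\,\mathrm{OPT}$.

For the negative parts, put $W=U\cup M\cup R'$. Deleting $e$ from $M$ divides the probability of the outcome by $\lambda_e$ and does not change $X_e$. The event $e\notin R'$ has probability at least $1/2$ and is independent of $(U,M,X_e)$. Therefore
$$\mathbb E[\mathbf 1_{e\in M}f(e\mid X_e)^-]\le2\lambda_e\,\mathbb E[\mathbf 1_{e\notin W}f(e\mid X_e)^-]\le2\lambda_e\,\mathbb E[f(e\mid W)^-].$$
Adding to $W$ all edges of negative marginal leaves a nonnegative value, so $\sum_ef(e\mid W)^-\le f(W)$. Also $\mathbb E f(W)\le10\,\mathrm{OPT}$. The negative parts thus contribute at most $20p\varepsilon^{-2}\mathrm{OPT}$.

So (5) is at least $-o(1)\,\mathrm{OPT}$. Choosing $\eta$ small completes the proof. ∎

## 6. Proof of Theorem 1

For $A\subseteq S$ define
$$G(A)=\mathbb E g(A(D)),\qquad c(A)=\sum_{uv\in A}(\phi_u+\phi_v).$$
The function $G$ is submodular and $G(\emptyset)=0$. For a matching $T$ we have $c(T)\le\Phi$ and, by subadditivity, $G(T)\le\mathrm{OPT}$.

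**Lemma 6.** Given a matching $T\subseteq S$, we can sample, in polynomial time and $O(|S|)$ words, a matching $M^*\subseteq S$ with
$$\rho\,\mathbb E f(M^*)\gtrsim F+\Phi-c(T)+\rho\,G(T).$$

*Proof.* Let $\xi\in[0,1]$ be a random variable with $\Pr[\xi>s]=h'(1-s)/\rho$ for $0\le s<1$. It exists because $h'$ is increasing and $h'(1)\le\rho$. For $y\in[0,1]$,
$$\mathbb E(y-1+\xi)^+=\int_{1-y}^1\frac{h'(1-s)}\rho\,ds=\frac{h(y)}\rho,\qquad\mathbb E\xi^2=\int_0^1\frac{2s\,h'(1-s)}\rho\,ds=D.\tag6$$

For each edge $uv\in T$, draw an independent copy of $\xi$ and use it as both $z_u$ and $z_v$. Set $z_v=0$ at all other vertices. Compute an optimal $x$ for $\mathrm{LP}(z)$, which is a minimum-cost flow problem on the bipartite double cover of $S$. Then apply Lemma 5.

By (6), the set $T[Z]$, averaged over $z$, has the law of $T(D)$. Lemmas 5 and 3 give
$$\mathbb E f(M^*)\gtrsim f(\emptyset)+\mathbb E\,\mathrm{LP}(z)+G(T).$$
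Lemma 4 and (6) give $\mathbb E\,\mathrm{LP}(z)\gtrsim L-c(T)/\rho$. Lemma 2(3) gives $\rho f(\emptyset)+\rho L\gtrsim F+\Phi$. Combining the three inequalities proves the lemma. ∎

Let $O$ be an optimal matching and $O_1=O\cap S$. For $X\subseteq S$, submodularity gives
$$f(R\cup X\cup O)\le f(R\cup X\cup O_1)+\sum_{e\in O\setminus S}f(e\mid R_{<e}).$$
The edges of $O\setminus S$ are disjoint and avoid the vertices of $O_1$. By Lemma 2(2), every random $X\subseteq S$ independent of $R$ satisfies
$$\mathbb E f(R\cup X\cup O)\lesssim F+\Phi-c(O_1)+\mathbb E g(X\cup O_1).\tag7$$

### Part (c)

The algorithm returns the best matching in $S$, found by exhaustive search in $O(|S|)$ words. By (F2) and (7) with $X=\emptyset$,
$$\mathrm{OPT}\lesssim F+\Phi-c(O_1)+g(O_1).$$
If $g(O_1)<0$, apply Lemma 6 with $T=\emptyset$. Otherwise apply it with $T=O_1$, and note that $\rho G(O_1)\ge\rho D\,g(O_1)\ge g(O_1)$ by (F1). In both cases $S$ contains a matching of value at least $(1-O(\varepsilon))\mathrm{OPT}/\rho$. Since $\rho<3.907$, a small $\varepsilon$ proves (c).

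### Parts (a) and (b)

We choose $T$ by local search on the submodular function
$$\Psi(A)=G(A)/D-c(A).$$
Let $k=1/\varepsilon$. A *move* adds at most $k$ edges of $S$ and deletes at most $k+1$ edges, leaving a matching. Start from $T=\emptyset$, estimate values of $\Psi$ to within $\zeta$, and make any move whose estimated gain is at least $3\zeta$.

With accurate estimates each move gains at least $\zeta$, so there are polynomially many moves. We stop at that bound in any case. Polynomially many samples make all estimates accurate with probability $1-\varepsilon$, and we assume they are. At the end $\Psi(T)\ge0$, hence $G(T)\ge0$, and no move gains more than $5\zeta$. The algorithm applies Lemma 6 to $T$.

**Lemma 7.** For $X=T(D)$,
$$\mathbb E g(X\cup O_1)-c(O_1)\lesssim(1+1/D)\,G(T)-c(T).$$

*Proof.* Let $Q=T\cap O_1$. The symmetric difference of $T$ and $O_1$ consists of alternating paths and cycles. Form sets $A_j\subseteq O_1\setminus T$ as follows.

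- In a cycle with at most $k$ edges of $O_1$, take the set of all of them, $k$ times.
- In every other component, take all windows of $k$ consecutive $O_1$-edges. On paths, include the nonempty windows truncated at the ends, with multiplicity.

Let $B_j$ be the set of $T$-edges meeting $A_j$. Each edge of $O_1\setminus T$ lies in exactly $k$ sets $A_j$. Each edge of $T\setminus Q$ lies in at most $k+1$ sets $B_j$. Add pairs $(A_j,B_j)=(\emptyset,\{t\})$ until the latter number is exactly $k+1$. There are $O(kn)$ pairs, and each defines a move.

Submodularity and local optimality give
$$\Psi(T\cup A_j)-\Psi(T)\le\Psi((T\setminus B_j)\cup A_j)-\Psi(T\setminus B_j)\le\Psi(T)-\Psi(T\setminus B_j)+5\zeta.$$
The left side is at least $\sum_{o\in A_j}\Psi(o\mid T\cup(O_1)_{<o})$. The right side is at most $5\zeta+\sum_{t\in B_j}\Psi(t\mid Q\cup T_{<t})$. Summing over $j$ and dividing by $k$ yields
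$$\Psi(T\cup O_1)-\Psi(T)\lesssim(1+\varepsilon)(\Psi(T)-\Psi(Q)).$$
Single deletions are moves, so $\Psi(Q)\ge\sum_{t\in Q}\Psi(t\mid T-t)\ge-5n\zeta$. Also $\Psi(T)=O(\mathrm{OPT})$. Hence
$$\Psi(T\cup O_1)-\Psi(T)+\Psi(Q)\lesssim\Psi(T)\qquad\text{and}\qquad G(Q)\gtrsim0.\tag8$$

Next, by submodularity,
$$g(X\cup O_1)\le g(X)+\big[g(X\cup(O_1\setminus T))-g(X)\big]+\big[g(Q)-g(X\cap Q)\big].$$
By (F1), the first bracket has expectation at most $(G(T\cup O_1)-G(T))/D$, and the second at most $G(Q)/D-G(Q)$. Subtracting $c(O_1)$ and using (8),
$$\mathbb E g(X\cup O_1)-c(O_1)\le G(T)+\Psi(T\cup O_1)-\Psi(T)+\Psi(Q)-G(Q)\lesssim G(T)+\Psi(T).\qquad∎$$

Let $\rho'=\max(\rho,1+1/D)<3.9774$. Both $F+\Phi-c(T)$ and $G(T)$ are nonnegative. So (7), Lemma 7 and Lemma 6 give
$$\mathbb E f(R\cup X\cup O)\lesssim F+\Phi-c(T)+(1+1/D)\,G(T)\lesssim\rho'\,\mathbb E f(M^*).$$

For monotone $f$ the left side is at least $\mathrm{OPT}$, which proves (a). For general $f$ it is at least $(1-D-p)\mathrm{OPT}$ by (F2). Since $\rho'/(1-D)<5.989$, this proves (b). ∎

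**Remark.** For monotone $f$, parts (a) and (c) extend to $b$-matchings, using $O(\sum_vb_v\log^2n)$ words. Replace each vertex $v$ by $b_v\le n$ copies and each edge by a complete bipartite graph. Evaluate $f$ on the set of underlying original edges.

## 7. Proof of Theorem 2

Notation in this section is independent of the earlier sections. The scheme of random walks, buyers, hidden keys and linear charging follows [HMM]. The layered coverage gadget follows [FNSZ20]. Nearly orthogonal vectors and random deletions are used as in [GKK]. The gain over a single matroid comes from giving the two endpoints of an edge *opposite* future walks.

Fix constants $\delta,K,J,T,\eta$, to be chosen in this order, and let $d\to\infty$.

### The construction

**Labels.** A random choice gives $N=2^{\Omega(d)}$ vectors $u_1,\dots,u_N\in\{\pm1\}^d$ with $|\langle u_i,u_j\rangle|\le\eta d$ for $i\ne j$. For $y\in\mathbb Z_{2d}^d$, let $\chi_i(y)=1$ if $\langle u_i,y\rangle\bmod2d$ lies in $\{0,\dots,d-1\}$, and let $\chi_i(y)=-1$ otherwise. Then $\chi_i(y+u_i)=-\chi_i(y)$.

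Call $y$ *$i$-safe* if this residue has circular distance more than $\eta d$ from both $0$ and $d$. For such $y$,
$$\chi_i(\pm y+bu_j)=\pm\chi_i(y)\qquad(j\ne i,\ b\in\{0,1\}).\tag9$$
For uniform $y$, the sign $\chi_i(y)$ is uniform, and $y$ is $i$-safe with probability $1-O(\eta)$.

Let $\mathcal Y=(\mathbb Z_{2d}^d)^T$. For $i\in[N]^T$, $y\in\mathcal Y$ and $c\in\{\pm1\}^T$, define
$$\operatorname{lab}_i(y,c)=(x,b),\qquad b_s=\mathbf 1[\chi_{i_s}(y_s)\ne c_s],\qquad x_s=y_s+b_su_{i_s}.$$
Then $\chi_{i_s}(x_s)=c_s$. So for fixed $i$, the map $\operatorname{lab}_i$ is a bijection onto $\mathcal Y\times\{0,1\}^T$.

**Walks and buyers.** A sequence $c\in\{\pm1\}^T$ defines a walk that starts at $1$, takes steps $c_s$, and freezes on reaching $0$. Let $\operatorname{top}(c)$ be its maximum, first attained at time $t(c)\in\{0,\dots,T\}$.

Put $P=N^{T+K}$. A *buyer* is a triple $(y,c,a)\in\mathcal Y\times\{\pm1\}^T\times\mathbb Z_P$ with $\operatorname{top}(c)\le J$. Its weight is $\operatorname{top}(c)$. Let $\mathcal W$ be the total weight of all buyers. Each buyer owns a private copy of the space $\{0,1\}^{[K]\times[N]}$, with the product Bernoulli$(\delta)$ measure multiplied by its weight.

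**Graph and objective.** Each side of the graph is $\mathcal Y\times\{0,1\}^T\times[K]\times\mathbb Z_P$. Take a buyer $(y,c,a)$, a *step* $\ell\in[K]$, and a *guess* $(i,\sigma)\in[N]^T\times[N]^\ell$. They define the potential edge joining
$$(\operatorname{lab}_i(y,c),\ell,a)\quad\text{to}\quad(\operatorname{lab}_i(-y,c),\ell,a+\operatorname{code}(i,\sigma)),$$
where $\operatorname{code}$ maps into $\mathbb Z_P$ and is injective for each $\ell$. This edge covers the following part of the buyer's space:
$$\{\omega:\ \omega_{\ell,\sigma_\ell}=1\text{ and }\omega_{r,\sigma_r}=0\text{ for all }r<\ell\}.$$
Other vertex pairs cover nothing, and $f$ is the total measure covered.

The endpoints of a potential edge determine its step, guess and buyer. So the graph is simple and $f$ is well defined. We have $n=2^{O(d\log d)}$, so $N$ exceeds every fixed power of $\log n$. Also $\mathcal W=\Theta(n)$.

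**Stream.** Draw independent uniform keys $i^*_s,\sigma^*_{t,\ell}\in[N]$. The stream has phases $(t,\ell)\in\{0,\dots,T\}\times[K]$ in lexicographic order. Phase $(t,\ell)$ lists, in a fixed order, the step-$\ell$ edges of the buyers with $t(c)=t$ whose guesses satisfy
$$i_s=i^*_s\ \ (s\le t),\qquad\sigma_r=\sigma^*_{t,r}\ \ (r<\ell).$$
Each edge is then deleted independently with probability $\eta$.

The edges with entirely correct guesses form a matching, because $\operatorname{lab}_{i^*}$ is a bijection. In each buyer's space they cover disjoint *layers*, of relative measures $p_\ell=\delta(1-\delta)^{\ell-1}$. Hence
$$\mathbb E\,\mathrm{OPT}\ge(1-\eta)\big(1-(1-\delta)^K\big)\mathcal W.\tag{10}$$

### Few output edges guess a key

Call an edge of phase $(t,\ell)$ *lucky* if $\sigma_\ell=\sigma^*_{t,\ell}$, or if $i_s=i^*_s$ for some $s>t$. Fix the algorithm's random bits, and suppose it uses $m=n\operatorname{polylog}n$ bits of memory.

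Consider one phase, and condition on the keys used to generate the stream up to its end. Given the memory state at that time, call an edge of the phase *certain* if it is present in every deletion outcome leading to that state.

Every output edge of the phase is certain. Otherwise a different prefix with the same continuation would make the algorithm output an absent edge.

A state with $k$ certain edges has probability at most $e^{-\eta k}$. The state has entropy $O(m)$, so the expected number of certain edges is $O(m/\eta)$. The remaining keys are independent of the state, so each certain edge is lucky with probability at most $(T+1)/N$.

There are constantly many phases. The output therefore contains $o(n)$ lucky edges in expectation. Each is worth at most $J$, so together they contribute $o(\mathcal W)$.

### Charging the other edges

Define the *height* of a vertex $(x,b,\ell,a)$ as the maximum of the walk with steps $\chi_{i_s^*}(x_s)$, capped at $20J$.

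For a buyer $(y,c,a)$, consider two walks that both follow $c$ up to time $t(c)$. After that, one takes the steps $\chi_{i_s^*}(y_s)$ and the other takes their negatives. Let $W$ be the sum of their maxima, each capped at $20J$, divided by $\operatorname{top}(c)$.

Call the buyer *safe* if each $y_s$ is $i^*_s$-safe. Unsafe buyers have total weight $O(T\eta)\mathcal W$. By (9), the endpoint heights of every non-lucky edge of a safe buyer sum to $\operatorname{top}(c)\,W$.

Define $\psi(\pi)=1-\pi+\pi\ln\pi$ for $0<\pi\le1$, and $\psi(\pi)=0$ for $\pi\ge1$. This function is convex and nonincreasing, and
$$1-e^{-\Lambda}\le\psi(\pi)+\pi\Lambda\qquad(\Lambda\ge0,\ \pi>0).$$
Put $\delta'=-\ln(1-\delta)$. Choose numbers $w_\ell\in\{5,8,12,20\}$, and set $\kappa_\ell=\delta'\sum_{r=\ell}^Kp_r/w_r$.

Suppose the output has $n_\ell$ non-lucky step-$\ell$ edges of a safe buyer. Only edges of steps at most $\ell$ meet layer $\ell$, and they use coordinates of $\omega$ that are independent of the layer. So they cover at most a fraction $1-e^{-\delta'(n_1+\dots+n_\ell)}$ of it. Taking $\pi=W/w_\ell$ for layer $\ell$, the value of these edges is at most
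$$\operatorname{top}(c)\Big[(1-\delta)^K+\sum_\ell p_\ell\,\psi(W/w_\ell)\Big]+\sum_\ell n_\ell\,\kappa_\ell\operatorname{top}(c)\,W.$$

Give each step-$\ell$ vertex the price $\kappa_\ell$ times its height. The last sum is the total price of the endpoints of these edges. Since the output is a matching, each vertex is charged at most once.

Let
$$\beta=\frac{\mathbb E\min(\operatorname{top}(c),20J)}{\mathbb E\big[\operatorname{top}(c)\,\mathbf 1[\operatorname{top}(c)\le J]\big]}$$
for uniform $c$. The total price of all vertices is $2\beta\mathcal W\sum_\ell\kappa_\ell$. Therefore
$$\frac{\mathbb E f(M)}{\mathcal W}\le o(1)+O(T\eta)+(1-\delta)^K+\sum_\ell p_\ell\Big[\mathbb E\psi(W/w_\ell)+\frac{2\beta\ell\delta'}{w_\ell}\Big],\tag{11}$$
where $W$ belongs to a buyer drawn in proportion to its weight.

### Evaluating the bound

Let $T\to\infty$ and then $J\to\infty$. By gambler's ruin, $\Pr[\operatorname{top}(c)\ge j]\to1/j$. So $\beta\to1$, and the weight $j$ of the drawn buyer tends to infinity in probability.

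From level $j$ the two walks move oppositely until one reaches $0$, at which time the other is at $2j$. After division by $j$, their uncapped maxima converge to variables $Y$ and $X$ with
$$\Pr[Y\ge y]=2\cdot\frac1y\cdot\frac{2-y}2=\frac2y-1\quad(1\le y\le2),\qquad\Pr[X\ge x]=\frac2x\quad(x\ge2).$$
They are independent by the strong Markov property. The cap has no effect on $\psi(W/w_\ell)$, because reaching it forces $W\ge20$. Hence $\mathbb E\psi(W/w)$ converges to $\Gamma(w):=\mathbb E\psi((X+Y)/w)$.

Since $Y\in[1,2]$ and $\mathbb EY=2\ln2>1.386$, convexity and monotonicity of $\psi$ give
$$\Gamma(w)\le\frac{0.614\,A_1(w)+0.386\,A_2(w)}w,\qquad A_y(w):=w\,\mathbb E\psi\Big(\frac{X+y}w\Big).$$
Using $w\,\psi(v/w)=\int_0^w(t-v)^+\,dt/t$, we obtain
$$A_y(w)=\int_{y+2}^w\frac{t-y-2-2\ln\frac{t-y}2}t\,dt=\Big[t-(y+2-2\ln2)\ln t-\ln^2t-2\operatorname{Li}_2(y/t)\Big]_{y+2}^w,$$
where $\operatorname{Li}_2(s)=\sum_{k\ge1}s^k/k^2$. The values, rounded up, are as follows.

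| $w$ | $A_1(w)$ | $A_2(w)$ | bound on $\Gamma(w)$ |
|---|---|---|---|
| 5 | 0.103 | 0.015 | 0.014 |
| 8 | 0.775 | 0.416 | 0.080 |
| 12 | 2.358 | 1.692 | 0.176 |
| 20 | 6.803 | 5.701 | 0.319 |

As $\delta\to0$ and $K\delta\to\infty$, the variable $\ell\delta'$ under the weights $p_\ell$ converges to an exponential variable $\tau$ of mean $1$. Choose each $w_\ell$ to minimize the resulting bound. The sum in (11) is then, in the limit, at most
$$\mathbb E\min\Big\{0.014+\frac{2\tau}5,\ 0.080+\frac\tau4,\ 0.176+\frac\tau6,\ 0.319+\frac\tau{10}\Big\}$$
$$=0.414-0.15e^{-0.44}-\frac{e^{-1.152}}{12}-\frac{e^{-2.145}}{15}<0.28326<\frac1{3.53}.$$

Choose $\delta,K,J,T,\eta$ in that order so that all errors fit within this gap. Then (10) and (11) give $\mathbb E f(M)<\mathbb E\,\mathrm{OPT}/3.53$ for large $d$. This holds for every setting of the algorithm's random bits, so the algorithm fails on some fixed input. ∎

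## References

- [AEFNS] N. Alaluf, A. Ene, M. Feldman, H. Nguyen, A. Suh. Optimal streaming algorithms for submodular maximization with cardinality constraints. ICALP 2020.
- [AJX] S. Assadi, M. Jiang, M. Xiang. Semi-streaming matching in a single pass II: Greedy is optimal. arXiv:2607.14656.
- [BDL] A. Bernstein, A. Dudeja, Z. Langley. A framework for dynamic matching in weighted graphs. STOC 2021.
- [BFNS] N. Buchbinder, M. Feldman, J. Naor, R. Schwartz. Submodular maximization with cardinality constraints. SODA 2014.
- [DHKMY] N. Devanur, Z. Huang, N. Korula, V. Mirrokni, Q. Yan. Whole-page optimization and submodular welfare maximization with online bidders. EC 2013.
- [FLNSZ] M. Feldman, P. Liu, A. Norouzi-Fard, O. Svensson, R. Zenklusen. Streaming submodular maximization under matroid constraints. ICALP 2022.
- [FMV] U. Feige, V. Mirrokni, J. Vondrák. Maximizing non-monotone submodular functions. SIAM J. Comput., 2011.
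- [FNSW] M. Feldman, J. Naor, R. Schwartz, J. Ward. Improved approximations for k-exchange systems. ESA 2011.
- [FNSZ20] M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020.
- [FNSZ22] M. Feldman, A. Norouzi-Fard, O. Svensson, R. Zenklusen. Submodular maximization subject to matroid intersection on the fly. arXiv:2204.05154.
- [GKK] A. Goel, M. Kapralov, S. Khanna. On the communication and streaming complexity of maximum bipartite matching. SODA 2012.
- [HMM] M. Hajiaghayi, D. Mittal, M. Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684, version of December 8, 2026. Also listed as *Optimal streaming submodular maximization over matroids and knapsacks*.
- [HMY] M. Hajiaghayi, M. Monemizadeh, X. Yang. The complexity of submodular matching in one-pass streams. arXiv:2611.35129.
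- [JS] M. Jerrum, A. Sinclair. Approximating the permanent. SIAM J. Comput., 1989.
- [KLST] M.-Y. Kao, T.-W. Lam, W.-K. Sung, H.-F. Ting. A decomposition theorem for maximum weight bipartite matchings. SIAM J. Comput., 2001.
- [LSV] J. Lee, M. Sviridenko, J. Vondrák. Submodular maximization over multiple matroids via generalized exchange properties. Math. Oper. Res., 2010.
- [LW] R. Levin, D. Wajc. Streaming submodular matching meets the primal-dual method. SODA 2021; arXiv:2008.10062.
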